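\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{On the tricanonical map of irregular varieties in positive characteristic}
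\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of general type in characteristic $p>0$, with a generically finite morphism to an abelian variety having no supersingular factor. We prove that $|3K_X|$ is birational if the image of $X$ is not fibered by tori, or if the morphism is surjective and its branch divisor has an ample component. For separable maps to simple abelian varieties this lowers the known bound $4$ to the optimal bound $3$, in every dimension and for every $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, the tricanonical map of a smooth projective variety of general type and maximal Albanese dimension is birational \cite{CH02,JLT13}. Curves of genus two show that $3$ cannot be replaced by $2$. In positive characteristic the corresponding statement has been open. The best bound in the literature is due to Y.~Zhang \cite{Zha14}, who proved that $|4K_X|$ is birational when the Albanese map is separable.

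We obtain the optimal bound when the image, or the branch divisor, is non-degenerate in the abelian variety.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth projective variety of general type over an algebraically closed field of characteristic $p>0$. Let $a : X \to A$ be a morphism, generically finite onto its image, to an abelian variety with no supersingular factor. Assume that either
\begin{enumerate}
\item $a(X)$ is not fibered by tori, or
\item $a$ is surjective and some irreducible component of its branch divisor is ample.
\end{enumerate}
Then $|3K_X+a^*Q|$ defines a birational map for every $Q \in \Pic^0(A)$.
\end{theorem}

\begin{corollary}
\label{cor:simple}
Let $X$ be a smooth projective variety of general type and maximal Albanese dimension over an algebraically closed field of characteristic $p>0$, whose Albanese variety is simple. If the Albanese map is separable, or is not surjective, then $|3K_X|$ defines a birational map.
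\end{corollary}

The complex proofs rest on Nadel vanishing and on the generic vanishing theorem of Green and Lazarsfeld. Both fail in characteristic $p$; for the latter see \cite{HK15}. In particular we cannot count on $h^0(X,mK_X+a^*P)$ being independent of $P$, which is what usually carries information from a general twist to the untwisted system. Our argument only uses sections of general twists.

\begin{remark}
Theorem \ref{thm:main} assumes neither that $a$ is separable nor that $A$ is ordinary. It allows wild ramification and $p=2$.
\end{remark}

\begin{remark}
\emph{What is not proved.}
We do not settle the question for all varieties of maximal Albanese dimension. By Theorem \ref{thm:three_D} below, the case left open is the one where $H^0(X,K_X+P)=0$ for general $P \in \Pic^0(X)$. Over $\mathbb{C}$ this is the case $\chi(X,\omega_X)=0$.
\end{remark}

\begin{remark}
\emph{Earlier results.}
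Over $\mathbb{C}$, Chen and Hacon proved birationality of $|3K_X|$ when $\chi(X,\omega_X)>0$ \cite{CH02}. Pareschi and Popa gave a proof by continuous global generation when the Albanese image is not fibered by tori \cite{PP11}; that this condition forces $\chi(X,\omega_X)>0$ is due to Ein and Lazarsfeld \cite{EL97}. Jiang, Lahoz and Tirabassi then treated $\chi(X,\omega_X)=0$ \cite{JLT13}. In positive characteristic, besides \cite{Zha14}, the closest work is the generic vanishing theory for Cartier modules of Hacon and Patakfalvi \cite{HP16,HP22} and of Baudin \cite{Bau25a,Bau25b}, on which we rely.
\end{remark}

Theorem \ref{thm:main} combines two more general statements. The first one places no condition on $A$.

\begin{theorem}
\label{thm:three_D}
Let $a : X \to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. Let $D$ be a divisor on $X$ such that $2D-K_X$ is big and $H^0(X,D+a^*P) \neq 0$ for general $P \in \Pic^0(A)$. Then $|3D+a^*Q|$ defines a birational map for every $Q \in \Pic^0(A)$.
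\end{theorem}

The second one supplies the sections when $D=K_X$. To a Cartier module $M$ on $A$ we attach a closed subset $\Sing M \subseteq A$ in Definition \ref{defn:Sing}. For $M=a_*\omega_X$ it detects the image of $a$, or its branch divisor if $a$ is surjective.

\begin{theorem}
\label{thm:non_vanishing}
Let $M$ be a Cartier module on an abelian variety $A$ with no supersingular factor. If some irreducible component of $\Sing M$ is not fibered by tori, then $H^0(A,M \otimes P) \neq 0$ for every $P \in \Pic^0(A)$.
\end{theorem}

The idea behind Theorem \ref{thm:three_D} is the following. Suppose that $|3D+a^*Q|$ does not separate a subscheme $Z$ of length two. Restricting sections of $D+a^*P$ to $Z$ gives a rational section of an extension of $\Pic^0(A)$ by $\mathbb{G}_m$ or $\mathbb{G}_a$. Because there are three factors to play with, this rational section respects the group law, and so it is regular. This forces $a$ to contract $Z$, and then one fixed linear functional on $Z$ kills the sections of $2D+a^*P$ for all general $P$. The trace of Frobenius shows that this is impossible.

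The same argument gives very ampleness of $3K_X$ for smooth subvarieties that are not fibered by tori; see Theorem \ref{thm:very_ample}.

\subsection{Organization}

Section \ref{sec:Cartier} recalls Cartier modules and states the results that we quote. Section \ref{sec:translation} proves Theorem \ref{thm:non_vanishing}. Section \ref{sec:lemmas} contains two lemmas on the trace of Frobenius. Section \ref{sec:argument} proves Theorem \ref{thm:three_D}, Theorem \ref{thm:main} and Corollary \ref{cor:simple}. Section \ref{sec:very_ample} treats very ampleness.

\subsection{Notation}

The base field $k$ is algebraically closed of characteristic $p>0$, and $F$ is the absolute Frobenius. Throughout, $X$ is a smooth projective variety of positive dimension, $A$ is an abelian variety, and $a : X \to A$ is generically finite onto its image. We write $\hA=\Pic^0(A)$, and we write $P$ also for $a^*P$. The Poincar\'e bundle on $A \times \hA$ is $\sP$, its restriction to $\{x\} \times \hA$ is $\sP_x$, and $t_x$ is translation by $x$.

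We say that $A$ has \emph{no supersingular factor} if no supersingular elliptic curve is an isogeny factor of $A$. A subvariety of $A$ is \emph{fibered by tori} if it is stable under translation by a non-zero abelian subvariety. If $a$ is surjective, let $X' \to A$ be the normalization of $A$ in the separable closure of $k(A)$ in $k(X)$. The \emph{branch divisor} of $a$ is the union of the prime divisors over whose generic points $X' \to A$ is not \'etale.

\section{Cartier modules}
\label{sec:Cartier}

\begin{definition}
A \emph{Cartier module} on $A$ is a coherent sheaf $M$ with an $\sO_A$-linear map $F_*M \to M$, or equivalently with its adjoint $M \to F^!M$. It is \emph{nilpotent} if some iterate of this map is zero. The category of \emph{Cartier crystals} is the quotient of the category of Cartier modules by the nilpotent ones.
\end{definition}

The trace of Frobenius makes $a_*\omega_X$ a Cartier module. Translations commute with $F$, so they act on Cartier modules and on crystals.

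\begin{theorem}[\cite{BB11}]
\label{thm:finite_length}
Every Cartier crystal on $A$ has finite length.
\end{theorem}

\begin{definition}
\label{defn:Sing}
For a Cartier module $M$ put $M^u:=\varinjlim_e F^{e!}M$. We let $\Sing M$ be the set of scheme points $\xi \in A$ at which $M^u_\xi$ is not a finitely generated $\sO_{A,\xi}$-module.
\end{definition}

\begin{lemma}
\label{lem:Sing}
Let $M$ be a Cartier module, and let $\overline{M}$ be its quotient by its largest nilpotent submodule. Then $\overline{M} \to F^!\overline{M}$ is injective, and $\Sing M$ is the support of its cokernel. The set $\Sing M$ depends only on the crystal of $M$, and it is the union of the sets $\Sing S$, where $S$ runs through the simple constituents of this crystal.
\end{lemma}

\begin{proof}
As $A$ is smooth and $\omega_A$ is trivial, $F^! \cong F^*$. This functor is exact and preserves supports. So $M \mapsto M^u$ is exact and kills nilpotent modules. This gives the last sentence, since over a noetherian ring an extension is finitely generated if and only if both of its ends are.

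The kernel of $\overline{M} \to F^!\overline{M}$ is a nilpotent submodule, so it is zero. Let $C$ be the cokernel. Then $M^u$ is the increasing union of the coherent sheaves $F^{e!}\overline{M}$, whose successive quotients are the $F^{e!}C$. At a point $\xi$ this chain is constant if $C_\xi=0$, and strictly increasing otherwise.
\end{proof}

Let $\Phi(-):=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*(-) \otimes \sP)$. It is an equivalence between the bounded derived categories of $A$ and $\hA$ \cite{Muk81}. Put $\FM(M):=\Phi(R\sH om(M,\omega_A[\dim A]))$. For a coherent sheaf $M$, Serre duality and base change show that $\FM(M)$ lives in degrees $\leq 0$ and that
\begin{equation}
\label{eq:fiber}
\sH^0\FM(M) \otimes k(P) \cong H^0(A,M \otimes P^{-1})^\vee .
\end{equation}

Let $V : \hA \to \hA$ be the Verschiebung $\hA^{(p)} \to \hA$, precomposed with the isomorphism of schemes $\hA \cong \hA^{(p)}$. It is finite, flat and $p^{-1}$-linear over $k$, and $V \circ F=[p]$. In particular $V$ and $[p]$ agree on the underlying topological space. A \emph{$V$-module} is a coherent sheaf $N$ on $\hA$ with a map $\nu : N \to V^*N$. Nilpotent $V$-modules, $V$-crystals and the quotient $\overline{N}$ are defined as before, and the structure map of $\overline{N}$ is injective. The formula for the transform of a pushforward by an isogeny gives $\FM \circ F_* \cong V^* \circ \FM$. So if $M$ is a Cartier module, each $\sH^i\FM(M)$ is a $V$-module.

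\begin{theorem}[{\cite[Theorem 3.1.1]{HP16}, \cite[Theorem 3.2.1]{Bau25a}}]
\label{thm:equivalence}
For a Cartier module $M$ on $A$, the $V$-modules $\sH^i\FM(M)$ with $i \neq 0$ are nilpotent. The functor $\sH^0\FM$ induces a contravariant equivalence between Cartier crystals on $A$ and $V$-crystals on $\hA$.
\end{theorem}

We also need the following case of the classification of invariant subvarieties by Pink and Roessler. It was brought into generic vanishing theory in \cite{HP16}.

\begin{theorem}[\cite{PR04}]
\label{thm:Pink_Roessler}
Assume that $A$ has no supersingular factor. If $W \subseteq \hA$ is an irreducible closed subset with $[p^r](W)=W$ for some $r>0$, then $W$ is a translate of an abelian subvariety.
\end{theorem}

\section{Behavior of Cartier modules under translation}
\label{sec:translation}

In this section $A$ has no supersingular factor. The next statement is modeled on the description of simple holonomic $\mathcal{D}$-modules of Euler characteristic zero \cite{Sch15}. For related results on Cartier modules see \cite{HP22,Bau25b}.

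\begin{proposition}
\label{prop:simple}
Let $S$ be a Cartier module on $A$ whose crystal is simple, and put $N:=\overline{\sH^0\FM(S)}$. Then $N \neq 0$. If $N$ is not torsion-free, then there is a non-zero abelian subvariety $K \subseteq A$ such that $t_x^*S$ and $S$ are isomorphic crystals for every $x \in K(k)$. In that case every irreducible component of $\Sing S$ is fibered by tori.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:equivalence}, the crystal of $N$ is simple, so $N \neq 0$. Assume that $N$ is not torsion-free.

\emph{Step 1: an invariant union of cosets.}
Since $\nu : N \to V^*N$ is injective and $V$ is flat, $V$ maps the finite set of associated points of $N$ into itself. Being finite, $V$ preserves dimension. So there is a periodic associated point other than the generic point of $\hA$. Let $W_0$ be its closure, and let $r$ be its exact period. By Theorem \ref{thm:Pink_Roessler}, $W_0$ is a coset of an abelian subvariety $B \subsetneq \hA$. The sets $W_i:=[p^i](W_0)$, for $0 \leq i<r$, are then distinct cosets of $B$, which $V$ permutes cyclically. Let $W$ be their union with the reduced structure, and let $\sI$ be its ideal.

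Let $N_0 \subseteq N$ be the subsheaf annihilated by $\sI$. It is non-zero, because the generic point of $W_0$ is associated to $N$. As $V(W) \subseteq W$, we have $V^{-1}\sI \cdot \sO_{\hA} \subseteq \sI$, so the first of these ideals annihilates $\nu(N_0)$. By flatness, the subsheaf of $V^*N$ that it annihilates is $V^*N_0$. Hence $N_0$ is a $V$-submodule of $N$. It is not nilpotent, since $\nu$ is injective. By simplicity, $N_0$ and $N$ define the same crystal.

\emph{Step 2: the effect of a translation.}
For $x \in A(k)$ there is a natural isomorphism $\FM(t_x^*S) \cong \FM(S) \otimes \sP_{-x}$ \cite{Muk81}. Under it, the structure map becomes the tensor product of the structure map of $\FM(S)$ with an isomorphism $\theta : \sP_{-x} \to V^*\sP_{-x}$. Indeed, the formulas for $\FM \circ t_x^*$ and $\FM \circ F_*$ are induced by isomorphisms between pullbacks of Poincar\'e bundles. These are line bundles on a complete variety, so the two ways of computing $\FM \circ F_* \circ t_x^*=\FM \circ t_x^* \circ F_*$ agree up to a constant, which we absorb into $\theta$. Therefore the crystal of $t_x^*S$ corresponds to $(N_0 \otimes \sP_{-x},\nu \otimes \theta)$.

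\emph{Step 3: invariance.}
Let $K$ be the reduced identity component of the kernel of the map $A \to \widehat{B}$ dual to $B \subseteq \hA$. It is non-zero. For $x \in K(k)$, the bundle $\sP_{-x}$ is trivial on every coset of $B$. Consider the $p^{-1}$-linear operator $T:=\theta^{-1} \circ V^*$ on
\[
H^0(W,\sP_{-x})=\bigoplus_i H^0(W_i,\sP_{-x}).
\]
It permutes the one-dimensional summands cyclically, by bijections. Since $k$ is algebraically closed, $T^r$ fixes a non-zero $\sigma_0 \in H^0(W_0,\sP_{-x})$. Then $\sigma:=\sum_{i=0}^{r-1}T^i\sigma_0$ is fixed by $T$ and vanishes nowhere on $W$.

Multiplication by $\sigma$ is an isomorphism $N_0 \to N_0 \otimes \sP_{-x}$. It commutes with the structure maps, because $\nu(N_0)$ is annihilated by $\sI$ and $(V^*\sigma)|_W=\theta(\sigma)$. By Theorem \ref{thm:equivalence}, $t_x^*S \cong S$ as crystals. So $\Sing S$ is stable under $K$. As $K$ is connected, so is each irreducible component of $\Sing S$.
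\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non_vanishing}]
By Theorem \ref{thm:finite_length} and Lemma \ref{lem:Sing}, the given component of $\Sing M$ is a component of $\Sing S$ for some simple constituent $S$ of $M$. By Proposition \ref{prop:simple}, $\overline{\sH^0\FM(S)}$ is non-zero and torsion-free.

Let $\eta$ be the generic point of $\hA$. The functor $N \mapsto \varinjlim_e (V^{e*}N)_\eta$ is exact and factors through $V$-crystals. It does not vanish on $\overline{\sH^0\FM(S)}$, whose structure map is injective. By Theorem \ref{thm:equivalence} this crystal is a subquotient of that of $\sH^0\FM(M)$. Hence $\sH^0\FM(M)_\eta \neq 0$. So the support of $\sH^0\FM(M)$ is all of $\hA$, and we conclude by \eqref{eq:fiber}.
\end{proof}

\section{Auxiliary lemmas}
\label{sec:lemmas}

\begin{lemma}
\label{lem:Sing_of_omega}
Let $M:=a_*\omega_X$.
\begin{enumerate}
\item If $a(X) \neq A$, then $\Sing M=a(X)$.
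\item If $a(X)=A$, then $\Sing M \neq A$, and $\Sing M$ contains the branch divisor of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\Sing M \subseteq a(X)$. Let $\xi$ be the generic point of $a(X)$, and let $c>0$ be its codimension. Near $\xi$ the morphism $a$ is finite, and $F_*\omega_X \to \omega_X$ is surjective. So $F_*M \to M$ is surjective near $\xi$, and $\overline{M}_\xi$ has finite length $l>0$. The length of $(F^!\overline{M})_\xi$ is $p^cl>l$. By Lemma \ref{lem:Sing}, the closed set $\Sing M$ contains $\xi$.

(2) At the generic point of $A$, the sheaf $M^u$ is a direct limit of vector spaces of one fixed finite dimension. So $\Sing M \neq A$.

Let $\xi$ be the generic point of a component of the branch divisor, and put $R:=\sO_{A,\xi}$. Let $R' \subseteq R''$ be the normalizations of $R$ in $k(X')$ and $k(X)$. They are finite and free over $R$. Since $a$ is finite over points of codimension one, $M_\xi=\omega_{R''}$. The morphism $\Spec R'' \to \Spec R'$ is purely inseparable, so a power of the Frobenius of either scheme factors through it. Hence the trace $\omega_{R''} \to \omega_{R'}$, which is compatible with the Cartier structures, has nilpotent kernel and cokernel. We may thus compute $M^u_\xi$ from $\omega_{R'}=\Hom_R(R',\omega_R)$.

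The adjoint structure map of $\omega_{R'}$ is the dual of the relative Frobenius $F^*R' \to R'$. The latter is a map of free $R$-modules, and it is generically bijective because $k(X')/k(A)$ is separable. It is not surjective. Otherwise $R'$ would be generated over $R$ by $p$-th powers, so $\Omega_{R'/R}$ would vanish and $R'$ would be \'etale over $R$. Therefore $\omega_{R'} \to F^!\omega_{R'}$ is injective and not surjective. As in Lemma \ref{lem:Sing}, it follows that $\xi \in \Sing M$.
\end{proof}

The next lemma is a form of the continuous global generation of Pareschi and Popa \cite{PP03}. The idea of obtaining it through the trace of Frobenius is from \cite{Zha14}. We include the short proof, since we need it without separability. If $Z \subseteq X$ is a finite subscheme such that $a|_Z$ factors through a reduced point $y \in A$, then for any divisor $E$ we identify $H^0(Z,E+P)$ with $H^0(Z,E) \otimes_k P|_y$.

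\begin{lemma}
\label{lem:continuous_generation}
Let $L$ be a big divisor on $X$. There is a dense open set $X_L \subseteq X$ with the following property. Let $Z \subseteq X_L$ be a finite subscheme such that $a|_Z$ factors through a reduced point $y$, and let $\mu$ be a linear functional on $H^0(Z,K_X+L)$. If $\mu \otimes \mathrm{id}_{P|_y}$ kills the image of $H^0(X,K_X+L+P)$ for general $P \in \hA$, then $\mu=0$.

If $a$ is finite and $L$ is ample, one can take $X_L=X$.
\end{lemma}

\begin{proof}
By relative Serre vanishing, there is an ample divisor $H$ such that $R^ia_*\omega_X(H)=0$ and $H^i(X,K_X+H+P)=0$ for all $i>0$ and all $P \in \hA$. Choose $e$ and an effective divisor $E$ with $p^eL \sim H+E$. If $L$ is ample, take $H=p^eL$ with $e \gg 0$, and $E=0$. The trace gives a map
\[
F^e_*\omega_X(H) \longrightarrow F^e_*\omega_X(p^eL) \longrightarrow \omega_X(L),
\]
which is surjective away from $E$. Let $X_L$ be the set of points $x \notin \Supp E$ such that $a$ is finite over a neighborhood of $a(x)$.

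Put $\sG:=a_*F^e_*\omega_X(H)$. For $Z$ as in the statement, the induced map $\sG \to a_*(\omega_X(L)|_Z)$ is surjective. Composing it with $\mu$ gives an $\sO_A$-linear map $\widetilde{\mu} : \sG \to k(y)$. It is enough to show that $\widetilde{\mu}=0$.

For $i>0$ we have $H^i(A,\sG \otimes P)=H^i(X,K_X+H+p^eP)=0$. So $\Phi(\sG)$ is a vector bundle with fibers $H^0(A,\sG \otimes P)$. These spaces map to $H^0(Z,K_X+L+P)$ through $H^0(X,K_X+L+P)$. By assumption, $\Phi(\widetilde{\mu}) : \Phi(\sG) \to \sP_y$ therefore vanishes at a general point, and hence it is zero. Since $\Phi$ is an equivalence, $\widetilde{\mu}=0$.
\end{proof}

\section{Argument}
\label{sec:argument}

\begin{proposition}
\label{prop:separation}
Let $D$ be a divisor on $X$ such that $L:=2D-K_X$ is big. Let $Z \subseteq X_L$ be a subscheme of length two which is disjoint from the base locus of $|D+P|$ for general $P \in \hA$. Then
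\[
H^0(X,3D+Q) \longrightarrow H^0(Z,3D+Q)
\]
is surjective for every $Q \in \hA$.
\end{proposition}

\begin{proof}
Fix a trivialization of $\sO_Z(D)$, and let $\Lambda_m(P) \subseteq H^0(Z,P)$ be the image of $H^0(X,mD+P)$. Suppose for a contradiction that $\dim \Lambda_3(Q) \leq 1$.

\emph{Step 1: a family of sections.}
Cohomology and base change applies over the open subset of $\hA$ where $h^0(X,D+P)$ is minimal. Take a general point of this set, choose a section vanishing nowhere on $Z$, and extend it. We obtain a dense open set $U \subseteq \hA$ and an algebraic family of sections $s_P \in H^0(X,D+P)$, for $P \in U$, none of which vanishes at a point of $Z$.

For $P \in Q-U$, multiplication by $s_{Q-P}$ embeds $\Lambda_2(P)$ into $\Lambda_3(Q)$. Therefore
\begin{equation}
\label{eq:line}
\Lambda_2(P_1+P_2)=k \cdot (s_{P_1}s_{P_2})|_Z
\qquad \text{whenever } P_1,P_2 \in U \text{ and } P_1+P_2 \in Q-U .
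\end{equation}

\emph{Step 2: extension over $\hA$.}
Let $\pi : Z \times \hA \to \hA$ be the projection, and let $\sP_Z$ be the pullback of $\sP$ to $Z \times \hA$. Let $G$ be the set of pairs $(P,\ell)$, where $\ell \subseteq H^0(Z,P)$ is a line spanned by a nowhere vanishing section. It is an open subset of the bundle of lines in the rank two vector bundle $\pi_*\sP_Z$. Since $\sP$ is biadditive, tensor product makes $G$ a commutative algebraic group. It is an extension of $\hA$ by $G_0:=H^0(Z,\sO_Z)^\times/k^\times$, which is $\mathbb{G}_m$ if $Z$ is reduced and $\mathbb{G}_a$ otherwise.

The morphism $\lambda : U \to G$, $P \mapsto (P,k \cdot s_P|_Z)$, is a section of $G \to \hA$ over $U$. We claim that
\begin{equation}
\label{eq:quadruple}
\lambda(P_1)\lambda(P_2)=\lambda(P_3)\lambda(P_4)
\qquad \text{for all } P_i \in U \text{ with } P_1+P_2=P_3+P_4 .
\end{equation}
By \eqref{eq:line} this holds when the common sum lies in $Q-U$. That is a non-empty open condition on the irreducible variety of all such quadruples, so the claim follows.

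Given any $P_0 \in \hA$, choose $P_2,P_3 \in U$ with $P_0+P_2-P_3 \in U$. The map
\[
P \longmapsto \lambda(P_3)\,\lambda(P+P_2-P_3)\,\lambda(P_2)^{-1}
\]
is regular near $P_0$. By \eqref{eq:quadruple} it agrees with $\lambda$ where both are defined. Hence $\lambda$ extends to a section $\lambda : \hA \to G$.

\emph{Step 3: $a$ contracts $Z$.}
The section $\lambda$ defines a line subbundle $\sL \subseteq \pi_*\sP_Z$ such that $\pi^*\sL \to \sP_Z$ is an isomorphism. So $\sP_Z$, viewed as a family of line bundles on $\hA$ parametrized by $Z$, is constant. Its classifying morphism is $a|_Z : Z \to A=\Pic^0(\hA)$. Therefore $a|_Z$ factors through a reduced point $y$.

\emph{Step 4: the contradiction.}
Now $H^0(Z,P)=H^0(Z,\sO_Z) \otimes P|_y$, which identifies $G$ with $\hA \times G_0$. As $\hA$ is complete and $G_0$ is affine, the second component of $\lambda$ is constant. So there is a unit $u \in H^0(Z,\sO_Z)$ such that $s_P|_Z$ spans $u \otimes P|_y$ for all $P \in U$. Every point of $\hA$ is a sum of two points of $U$. Hence \eqref{eq:line} gives
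\[
\Lambda_2(P)=u^2 \otimes P|_y \qquad \text{for all } P \in Q-U .
\]
Since $Z$ has length two, there is a non-zero functional $\mu$ on $H^0(Z,\sO_Z)$ with $\mu(u^2)=0$. It kills the image of $H^0(X,2D+P)=H^0(X,K_X+L+P)$ for general $P$. This contradicts Lemma \ref{lem:continuous_generation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three_D}]
Choose $P_0 \in \hA$ at which $h^0(X,D+P_0)$ is minimal, and a non-zero section $s$ of $D+P_0$. By cohomology and base change, $s$ extends to a family of sections over a neighborhood of $P_0$. So a point at which $s$ does not vanish lies outside the base locus of $|D+P|$ for general $P$. By Proposition \ref{prop:separation}, $|3D+Q|$ separates all subschemes of length two of the dense open set $X_{2D-K_X} \setminus \{s=0\}$. The map it defines is injective and unramified on this set, and hence birational onto its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
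Put $M:=a_*\omega_X$. In case (1) we have $a(X) \neq A$, so $\Sing M=a(X)$ by Lemma \ref{lem:Sing_of_omega}. In case (2), the same lemma shows that the ample component of the branch divisor is an irreducible component of $\Sing M$, and an ample divisor is not fibered by tori. In both cases Theorem \ref{thm:non_vanishing} gives $H^0(X,K_X+P) \neq 0$ for every $P \in \hA$. Since $K_X$ is big, Theorem \ref{thm:three_D} applies with $D=K_X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
The statement is classical for curves, so assume that $\dim X \geq 2$. Let $a : X \to A$ be the Albanese map. Then $A$ is simple of dimension at least two, so it has no supersingular factor. If $a$ is not surjective, case (1) of Theorem \ref{thm:main} applies.

Suppose that $a$ is surjective and separable. If its branch divisor were empty, then $X' \to A$ would be \'etale by purity. Then $X$ would be birational to the abelian variety $X'$, which is impossible as $X$ is of general type. Every prime divisor on a simple abelian variety is ample, so case (2) applies.
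\end{proof}

\section{Very ampleness}
\label{sec:very_ample}

For smooth subvarieties of abelian varieties, Proposition \ref{prop:separation} applies to every subscheme of length two. Over $\mathbb{C}$, statements of this type are in \cite{PP03}.

\begin{theorem}
\label{thm:very_ample}
Let $A$ be an abelian variety with no supersingular factor, and let $X \subseteq A$ be a smooth closed subvariety that is not fibered by tori. Then $3K_X+Q$ is very ample for every $Q \in \Pic^0(A)$.
\end{theorem}

\begin{proof}
Regard $\omega_X$ as a Cartier module on $A$. Since $X$ is smooth, it is $F$-rational: the structure map of $\omega_X$ is surjective, and $\omega_X$ has no proper non-zero Cartier submodule. So its crystal is simple. By Lemma \ref{lem:Sing_of_omega}, $\Sing \omega_X=X$. Hence $N:=\overline{\sH^0\FM(\omega_X)}$ is torsion-free by Proposition \ref{prop:simple}.

Fix a closed point $x \in X$ and a surjection $\omega_X \to k(x)$. Its transform is a morphism $\delta : \sP_x \to \FM(\omega_X)$. We claim that the induced map $\sP_x \to N$ is non-zero. Otherwise, for some $e$, the composite
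\[
\delta_e : \sP_x \longrightarrow \FM(\omega_X) \longrightarrow \FM(F^e_*\omega_X)
\]
is zero on $\sH^0$, so it factors through $\tau_{<0}\FM(F^e_*\omega_X)$. By Theorem \ref{thm:equivalence}, sufficiently long transition maps between these truncations are zero on all cohomology sheaves. The truncations live in degrees $[-\dim A,-1]$, so a composite of $\dim A$ such maps is zero. Hence $\delta_{e'}=0$ for $e' \gg 0$. Since $\FM$ is an anti-equivalence of derived categories, $F^{e'}_*\omega_X \to \omega_X \to k(x)$ is then zero. But both arrows are surjective. This proves the claim.

As $N$ is torsion-free, $\sP_x \to \sH^0\FM(\omega_X)$ is non-zero at the generic point of $\hA$. By \eqref{eq:fiber}, $x$ is therefore not a base point of $|K_X+P|$ for general $P$.

Multiplying sections of $K_X+P$ and $K_X-P$, we see that $|2K_X|$ is base point free. Suppose that $K_X \cdot C=0$ for a curve $C \subseteq X$. Then $K_X+P$ is trivial on the normalization $\widetilde{C}$ for general $P$. This is impossible, because $\hA \to \Pic^0(\widetilde{C})$ is not constant. So $K_X$ is ample. Thus we may take $X_{K_X}=X$ in Lemma \ref{lem:continuous_generation}, and Proposition \ref{prop:separation} with $D=K_X$ applies to every subscheme of length two.
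\end{proof}

\end{document}
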